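\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{GL}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\ext}[1]{\textstyle\bigwedge\nolimits^{#1}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\Abs}[1]{\lVert #1 \rVert}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dxi}{\,\mathrm{d}\xi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
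\title[Skew Howe duality and squashed entanglement]{Skew Howe duality and the squashed entanglement of antisymmetric states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the squashed entanglement between $k$ and $l$ fermions with one-particle space $\CC^d$.
We prove a lower bound, valid for every such state and given by a product formula.
When $d-k-l$ is even, the bound is attained by the maximally mixed antisymmetric state.
In particular, the antisymmetric state on $\CC^d\otimes\CC^d$ has squashed entanglement exactly $\log(1+2/d)$ for even $d$.
This shows that the upper bound of Christandl, Schuch, and Winter is sharp in even dimensions, and that there the reduced state of a Slater determinant is a least entangled fermionic state, as asked by Carlen, Lieb, and Reuvers.
For the other parity we determine the value up to a relative error $O\bigl((d-k-l)^{-2}\bigr)$.
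The proof lets the dual group of the skew Howe pair $(\GL_d,\GL_2)$ act on one mode at a time, which reduces the optimization over all quantum extensions to a variational problem for particles on a line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The squashed entanglement of a bipartite quantum state $\rho_{AB}$ was introduced by Christandl and Winter~\cite{CW04}, following Tucci~\cite{Tucci02}.
It is defined by
\begin{equation}
\label{eq:Esq}
\Esq(\rho_{AB}) = \frac12 \inf_{\rho_{ABE}} I(A:B|E),
\end{equation}
where $I(A:B|E)$ is the conditional mutual information and $\rho_{ABE}$ runs over all extensions of $\rho_{AB}$.
This measure is additive~\cite{CW04} and monogamous~\cite{KW04}, and it vanishes only on separable states~\cite{BCY11}.
Any extension gives an upper bound on it.
Lower bounds are harder, since no bound on the dimension of $E$ is known, and exact values have been found only for special families such as pure states and the flower states of~\cite{CW05}.

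A standard test case in entanglement theory is the antisymmetric state $\alpha_d$, the normalized projector onto $\ext{2}\CC^d \subseteq \CC^d\otimes\CC^d$.
Christandl, Schuch, and Winter~\cite{CSW12} extended it by further antisymmetric particles and obtained
\begin{equation}
\label{eq:CSW}
\Esq(\alpha_d) \leq \log\frac{d+2}{d} \quad (d \text{ even}),
\qquad\qquad
\Esq(\alpha_d) \leq \frac12\log\frac{d+3}{d-1} \quad (d \text{ odd}).
\end{equation}
They deduced that $\alpha_d$ contains almost no secret key, although its entanglement cost stays bounded away from zero.
The state $\alpha_d$ is also the two-particle reduced state of a Slater determinant of $d$ fermions.
In this form it was studied by Carlen, Lieb, and Reuvers~\cite{CLR16}, who showed that Slater determinants minimize the entanglement of formation among fermionic states and raised the same question for the squashed entanglement.

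Both questions, the sharpness of~\eqref{eq:CSW} and the minimality of $\alpha_d$, require a lower bound with the exact constant.
The faithfulness inequality of Brand\~ao, Christandl, and Yard~\cite{BCY11} gives a bound of order $d^{-2}$.
Its refinement by Li and Winter~\cite{LW14}, applied to a measurement of both particles in the same random basis, gives $\Esq(\alpha_d)\geq\frac12\log(1+1/d)$.
This is the best bound that we are aware of, and it is asymptotically one quarter of~\eqref{eq:CSW}.

In this paper we answer both questions for every even $d$, and we do so for any numbers of particles on the two sides.
Let $A$ hold $k$ fermions, let $B$ hold $l$ fermions, and put $N=k+l$.
For real $D\geq N$ define
\begin{equation}
\label{eq:Theta}
\Theta_{k,l}(D) = \log \prod_{p=1}^k\prod_{q=1}^l \frac{h+p+q}{h+p+q-1},
\qquad\qquad h=\frac{D-N}{2}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that every state $\rho$ on $\ext{N}\CC^d$ satisfies $\Esq(\rho)\geq\Theta_{k,l}(d)$.
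It also gives a stronger bound in terms of the one-particle spectrum of $\rho$.
For the maximally mixed state $\alpha_d^{k,l}$ on $\ext{N}\CC^d$ the consequences are collected in Table~\ref{table:results}.
When $d-N$ is odd we do not obtain the exact value.
In that case our lower bound and the best upper bound differ by a relative error $O\bigl((d-N)^{-2}\bigr)$, so~\eqref{eq:CSW} is asymptotically sharp in odd dimensions as well.

\begin{table}
\[
\begin{array}{ccc}
\toprule
\text{state} & d-N \text{ even} & d-N \text{ odd} \\
\midrule
\alpha_d & \Esq=\log\frac{d+2}{d} & \log\frac{d+2}{d}\leq\Esq\leq\frac12\log\frac{d+3}{d-1} \\[6pt]
\alpha_d^{k,l} & \Esq=\Theta_{k,l}(d) & \Theta_{k,l}(d)\leq\Esq\leq\frac12\bigl(\Theta_{k,l}(d-1)+\Theta_{k,l}(d+1)\bigr) \\
\bottomrule
\end{array}
\]
\caption{The squashed entanglement of antisymmetric states.}
\label{table:results}
\end{table}

Our strategy has a parallel in the work of Nazarov, Postnova, and Scrimshaw~\cite{NPS21} on skew Howe duality.
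They read one exterior algebra as a representation of either group of a dual pair, express the resulting dimensions as products in particle coordinates, and then solve a variational problem for the particles.
We take analogous steps with entropies in place of logarithms of dimensions.
For extensions built from Young diagrams, the conditional mutual information is the energy of a particle configuration, and the extension of~\cite{CSW12} is the ground state.
A general extension has no Young diagram.
For it we read $\bigwedge(\CC^d\otimes\CC^2)$ as a tensor product over the $d$ modes and let the torus of the dual group $\GL_2$ act on a single mode.
Continuing this action past the range in which it produces states, we extract real particle coordinates that obey the same exclusion rule and bound the entropies by the same energy.

The analytic part of the proof uses several known ideas.
We express an entropy difference through negative parts of Hermitian matrices, as in Frenkel's formula for the relative entropy~\cite{Frenkel23}, and we count eigenvalues by the Birman--Schwinger principle.
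The comparison of neighboring cuts is a form of Petz's argument for the monotonicity of quasi-entropies~\cite{Petz86}.
For classical random variables, exclusion inequalities of a similar shape appear in the entropic proof of the Kruskal--Katona theorem by Chao and Yu~\cite{CY24}.
The main new ingredient is the block matrix inequality of Proposition~\ref{prop:one_mode}.

Section~\ref{sec:howe} recalls skew Howe duality, and Section~\ref{sec:background} collects the facts on entropy and matrices that we use.
In Section~\ref{sec:diagrams} we compute the extensions given by Young diagrams and solve the variational problem.
In Section~\ref{sec:lower} we prove the lower bound for arbitrary extensions.
Section~\ref{sec:problems} contains some remaining questions.

\section{Fermionic states and skew Howe duality}
\label{sec:howe}

Fix integers $k,l\geq1$ and $d\geq N=k+l$, and let $V=\CC^d$.
We regard $\ext{N}V$ as the space of antisymmetric tensors in $V^{\otimes N}$.
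A \emph{fermionic state} is a density matrix $\rho$ supported on $\ext{N}V$.
We view it as a bipartite state, where $A$ consists of the first $k$ tensor factors and $B$ of the last $l$.
Its marginal on one factor is denoted by $\rho_1$.
The eigenvalues of $\rho_1$ sum to $1$ and are at most $1/N$, by the Pauli principle.

Skew Howe duality~\cite[Thm.~4.1.1]{Howe95} for the pair $(\GL_d,\GL_2)$ gives the three descriptions
\begin{equation}
\label{eq:howe}
{\textstyle\bigwedge} V\otimes{\textstyle\bigwedge} V
\;\cong\; \bigoplus_{\lambda} V_{\GL_d}(\lambda)\otimes V_{\GL_2}(\lambda')
\;\cong\; \bigotimes_{e=1}^d {\textstyle\bigwedge}\CC^2
\end{equation}
of the space $\bigwedge(V\otimes\CC^2)$.
Here $\lambda$ has at most $d$ rows and at most two columns, and $\lambda'$ is its conjugate.
On the left, the two factors are the two parties, and $\ext{k}V\otimes\ext{l}V$ is the $\GL_2$-weight space of weight $(k,l)$.
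The middle decomposition assigns to each state a probability measure on diagrams.
The maximally mixed state on the whole space gives the measure of~\cite{NPS21}, and fermionic states are those whose measure is concentrated on the single column $(1^N)$.

On the right of~\eqref{eq:howe} there is one factor $\bigwedge\CC^2=\CC\oplus\CC^2\oplus\det$ for each vector $e$ of an orthonormal basis of $V$, which we call a \emph{mode}.
The summand $\det$ means that both parties occupy $e$.
It contributes only to $\GL_2$-diagrams with two rows, so it does not occur in a fermionic state.
Hence a fermionic wave function, written as a matrix from one party to the other and split according to the occupation of $e$, has the form
\begin{equation}
\label{eq:block}
M=\begin{pmatrix} X & v\\ w & 0\end{pmatrix}.
\end{equation}
The element $\operatorname{diag}(\sqrt{1+\tau},\sqrt{1-\tau})\in\GL_2$, acting on the factor of $e$ alone, sends it to
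\begin{equation}
\label{eq:torus}
M_\tau=\begin{pmatrix} X & \sqrt{1-\tau}\,v\\ \sqrt{1+\tau}\,w & 0\end{pmatrix}.
\end{equation}
This family is the object that we analyze in Section~\ref{sec:lower}.

\section{Entropy and matrices}
\label{sec:background}

All Hilbert spaces, including the system $E$ in~\eqref{eq:Esq}, are finite dimensional.
Logarithms are natural, and $\Abs{\cdot}$ is the Hilbert--Schmidt norm.

\subsection{Entropy}

For $\sigma\geq0$ let $S(\sigma)=-\Tr\sigma\log\sigma$.
The conditional mutual information is $I(A:B|E)=S(AE)+S(BE)-S(E)-S(ABE)$, where $S(\cdot)$ denotes the entropy of the indicated marginal.
If $L,\sigma\geq0$ and $\ran L\subseteq\ran\sigma$, then $\Tr L\log\sigma$ is defined by restriction to $\ran\sigma$, and
\begin{equation}
\label{eq:log}
\Tr L\log\sigma=\int_0^\infty\Bigl(\frac{\Tr L}{1+z}-\Tr L(z+\sigma)^{-1}\Bigr)\dz .
\end{equation}
We use the monotonicity of relative entropy~\cite{LR73,Lindblad75}: if $\widehat L$ and $\widehat\sigma$ are the partial traces of such $L$ and $\sigma$ over the same tensor factor, then
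\begin{equation}
\label{eq:DPI}
\Tr L(\log L-\log\sigma)\geq\Tr\widehat L(\log\widehat L-\log\widehat\sigma).
\end{equation}

Any extension of a fermionic state is supported on $E\otimes\ext{N}V$.
Let $S_j$ be the entropy of $E$ together with $j$ of the particles; by antisymmetry it does not matter which ones.
Put
\[
I_j=2S_j-S_{j-1}-S_{j+1},
\qquad\qquad
\omega_j=\#\{(p,q) \mid 1\leq p\leq k,\ 1\leq q\leq l,\ p+q-1=j\}
\]
for $1\leq j\leq N-1$.
Then $\omega_j=\omega_{N-j}$, and summing $I_{p+q-1}$ over $p$ and $q$ telescopes to
\begin{equation}
\label{eq:chain}
I(A:B|E)=S_k+S_l-S_0-S_N=\sum_{j=1}^{N-1}\omega_jI_j .
\end{equation}

\subsection{Inertia}

For a Hermitian matrix $H$, let $n_-(H)$ be the number of its negative eigenvalues and let $H_-\geq0$ be its negative part.
Then
\begin{equation}
\label{eq:negative}
\Tr H_-=\int_0^\infty n_-(z+H)\dz,
\qquad\qquad
\Tr H_-\geq-\Tr\Pi H \quad\text{for every orthogonal projector } \Pi .
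\end{equation}
If $H_{22}$ is invertible, block elimination and Sylvester's law of inertia give Haynsworth's formula
\begin{equation}
\label{eq:inertia}
n_-\begin{pmatrix}H_{11}&H_{12}\\H_{12}^*&H_{22}\end{pmatrix}=n_-(H_{22})+n_-\bigl(H_{11}-H_{12}H_{22}^{-1}H_{12}^*\bigr).
\end{equation}
The same holds with the roles of the two blocks exchanged.
When the Schur complement $H_{11}-H_{12}H_{22}^{-1}H_{12}^*$ is invertible, its inverse is the upper left block of $H^{-1}$.

\section{Extensions from Young diagrams}
\label{sec:diagrams}

In this section we compute the upper bound and isolate the variational problem behind it.
Define
\[
g(u)=\log\Bigl(1+\frac1u\Bigr),
\qquad\qquad
\phi_D(u)=g(u)+g(D-u) \quad (0<u<D).
\]
The function $g$ is convex and decreasing.
Hence $\phi_D$ is convex, symmetric about $D/2$, and decreasing on $(0,D/2]$.
With $h=(D-N)/2$, the definition~\eqref{eq:Theta} and the symmetry of $\omega_j$ give
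\begin{equation}
\label{eq:Theta_sum}
\Theta_{k,l}(D)=\sum_{j=1}^{N-1}\omega_j\,g(h+j)=\frac12\sum_{j=1}^{N-1}\omega_j\,\phi_D(h+j).
\end{equation}
In particular, $\Theta_{k,l}$ is convex and decreasing on $[N,\infty)$.

\subsection{A product formula}

Let $\lambda^0\subset\lambda^1\subset\dots\subset\lambda^N$ be diagrams with at most $d$ rows, obtained by adding $N$ boxes one at a time to a single column.
Put $E=V_{\GL_d}(\lambda^0)$.

\begin{prop}
\label{prop:diagram}
There is an extension of $\alpha_d^{k,l}$ to $E$ with $S_j=\log\dim V_{\GL_d}(\lambda^j)$ for all $j$.
Suppose the box $\lambda^j/\lambda^{j-1}$ lies in row $i$, where $1\leq j\leq N-1$, and let $a_s=\lambda^j_s+d-s$ and $t=a_i-1$.
Then
\begin{equation}
\label{eq:energy}
I_j=\log\Biggl(4\prod_{s\neq i,i+1}\Bigl(1-\frac{1}{(a_s-t)^2}\Bigr)\Biggr)\geq\phi_d(i),
\end{equation}
with equality when $\lambda^j=(1^i)$.
\end{prop}

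\begin{proof}
There is only one way to reach $\lambda^j$ from $\lambda^0$ by adding boxes.
By the Pieri rules, $E\otimes V^{\otimes j}$ therefore contains a unique copy $U_j$ of $V_{\GL_d}(\lambda^j)$, and we have $U_j\subseteq E\otimes\ext{j}V$ and $U_{j+1}\subseteq U_j\otimes V$.
Take the normalized projector onto $U_N$.
Its marginals are invariant under the unitary group.
By Schur's lemma, the marginal on the particles is $\alpha_d^{k,l}$, and the marginal on $E\otimes V^{\otimes j}$ is the normalized projector onto $U_j$.
This gives $S_j$.

By the Weyl dimension formula, the dimension is proportional to the Vandermonde product of the coordinates.
The $i$-th and $(i+1)$-th coordinates of $\lambda^{j-1}$, $\lambda^j$, and $\lambda^{j+1}$ are $(t,t-1)$, $(t+1,t-1)$, and $(t+1,t)$, respectively, and the others do not change.
This gives the product in~\eqref{eq:energy}.
The other coordinates are distinct integers at distance at least $2$ from $t$, with $i-1$ of them above $t$ and $d-i-1$ below.
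The product is smallest when they are as close to $t$ as possible, which is the case for $\lambda^j=(1^i)$.
Since $\prod_{r=2}^i(1-r^{-2})=(i+1)/(2i)$, its logarithm is then $\phi_d(i)$.
\end{proof}

For $\lambda^0=(1^n)$ with $0\leq n\leq d-N$, the extension consists of $n$ further fermions, as in~\cite{CSW12}.
By~\eqref{eq:chain} it gives
\begin{equation}
\label{eq:upper}
\Esq(\alpha_d^{k,l})\leq\frac12\sum_{j=1}^{N-1}\omega_j\,\phi_d(n+j).
\end{equation}

\subsection{The variational problem}

In~\eqref{eq:upper} the arguments of $\phi_d$ are consecutive integers.
We now allow them to be any real numbers that satisfy the exclusion rule.

\begin{lemma}
\label{lemma:variational}
Let $D\geq N$, and let $u_1,\dots,u_{N-1}\in(0,D)$ satisfy $u_{j+1}\geq u_j+1$.
Then
\[
\sum_{j=1}^{N-1}\omega_j\,\phi_D(u_j)\geq2\,\Theta_{k,l}(D).
\]
\end{lemma}

\begin{proof}
Let $h=(D-N)/2$ and $j\leq N/2$.
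From $u_{N-j}-u_j\geq N-2j$ we get
\[
0<\tfrac12(u_j+D-u_{N-j})\leq h+j\leq D/2 .
\]
Using in turn the symmetry, convexity, and monotonicity of $\phi_D$, we obtain
\[
\phi_D(u_j)+\phi_D(u_{N-j})\geq2\phi_D\bigl(\tfrac12(u_j+D-u_{N-j})\bigr)\geq2\phi_D(h+j)=\phi_D(h+j)+\phi_D(h+N-j).
\]
The claim follows from $\omega_j=\omega_{N-j}$ and~\eqref{eq:Theta_sum}.
\end{proof}

\section{Squashed entanglement of fermionic states}
\label{sec:lower}

We now show that no extension does better than the minimizer in Lemma~\ref{lemma:variational}.

\begin{thm}
\label{thm:main}
Let $\rho$ be a fermionic state of $k+l$ particles in $\CC^d$, and let $\nu_e$ be the eigenvalues of $\rho_1$.
Then
\begin{equation}
\label{eq:main}
\Esq(\rho)\geq\sum_{e\,:\,\nu_e>0}\nu_e\,\Theta_{k,l}(1/\nu_e)\geq\Theta_{k,l}(d).
\end{equation}
If $d-k-l$ is even, then $\Esq(\alpha_d^{k,l})=\Theta_{k,l}(d)$, and so $\alpha_d^{k,l}$ minimizes the squashed entanglement among these states.
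If $d-k-l$ is odd, then
\begin{equation}
\label{eq:odd}
\Theta_{k,l}(d)\leq\Esq(\alpha_d^{k,l})\leq\frac{\Theta_{k,l}(d-1)+\Theta_{k,l}(d+1)}{2}\leq\Bigl(1-\frac{4}{(d-k-l+3)^2}\Bigr)^{-1}\Theta_{k,l}(d).
\end{equation}
\end{thm}

\begin{cor}
Every state $\rho$ on $\ext{2}\CC^d$ satisfies $\Esq(\rho)\geq\Tr\rho_1\log(1+2\rho_1)\geq\log(1+2/d)$.
For even $d$ we have $\Esq(\alpha_d)=\log(1+2/d)$.
\end{cor}

\begin{remark}
For $d=N$ the state $\alpha_d^{k,l}$ is pure, and $\Theta_{k,l}(N)=\log\binom{N}{k}$ is its entanglement entropy.
For $d=N+2h$ with $h$ an integer, MacMahon's formula identifies $\exp\Theta_{k,l}(d)$ with the number of plane partitions in a $k\times l\times(h+1)$ box divided by the number in a $k\times l\times h$ box.
\end{remark}

The proof occupies the rest of this section.
Section~\ref{sec:one_mode} treats a single mode, Section~\ref{sec:sum} adds up the modes, and Section~\ref{sec:exclusion} proves the exclusion rule and concludes.

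\subsection{An inequality for one mode}
\label{sec:one_mode}

Let $X\colon\mcK\to\mcH$, $v\colon\mcK'\to\mcH$, and $w\colon\mcK\to\mcH'$ be arbitrary linear maps with $\Abs{v}^2=\Abs{w}^2=\nu>0$.
Let $M$ be the matrix~\eqref{eq:block}, and set
\[
L=vv^* \text{ on } \mcH,
\qquad\qquad
R=w^*w \text{ on } \mcK .
\]
We extend $L$ and $R$ by zero to $\mcH\oplus\mcH'$ and $\mcK\oplus\mcK'$ when needed.
Choose orthonormal eigenbases of $L$ and $R$ with eigenvalues $\ell_i$ and $r_s$, and define
\begin{equation}
\label{eq:m}
m(X,L,R)=\sum_{i\,:\,\ell_i>0}\ \sum_s\frac{\ell_i}{\ell_i+r_s}\abs{X_{is}}^2 .
\end{equation}
Directly from the definition,
\begin{equation}
\label{eq:m_sum}
m(X,L,R)+m(X^*,R,L)\leq\Abs{X}^2 .
\end{equation}

\begin{lemma}
\label{lemma:m}
We have
\[
m(X,L,R)=\min_{Q,Z}\bigl(\Abs{QX-Zw}^2+\Abs{v^*Z}^2\bigr),
\]
where $Q$ runs over the orthogonal projectors on $\mcH$ with $Qv=v$ and $Z$ runs over the linear maps $\mcH'\to\mcH$.
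The minimum is attained with $Q$ the projector onto $\ran L$ and $Z=QZ$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the projector onto $\ran L$.
As $Q_0Q=Q_0$, replacing $(Q,Z)$ by $(Q_0,Q_0Z)$ does not increase the expression.
Write the polar decomposition $w=JR^{1/2}$ and put $Y=ZJ$.
Then the expression is at least
\[
\sum_{i\,:\,\ell_i>0}\ \sum_s\Bigl(\abs{X_{is}-Y_{is}\sqrt{r_s}}^2+\ell_i\abs{Y_{is}}^2\Bigr),
\]
with equality if $Z=YJ^*$.
This sum is minimized by $Y_{is}=X_{is}\sqrt{r_s}/(\ell_i+r_s)$, where it equals~\eqref{eq:m}.
The minimizing $Y$ vanishes on $\ker R$, so it comes from $Z=YJ^*$.
\end{proof}

For $\tau\geq-1$ define the Hermitian matrix
\[
\sigma_\tau=\begin{pmatrix}XX^*+(1-\tau)L&\sqrt{1+\tau}\,Xw^*\\ \sqrt{1+\tau}\,wX^*&(1+\tau)ww^*\end{pmatrix}.
\]
For $\abs{\tau}\leq1$ this is $M_\tau M_\tau^*$ with $M_\tau$ as in~\eqref{eq:torus}.
In particular, $\sigma_0=MM^*$ and $\sigma_{-1}=(XX^*+2L)\oplus0$.
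For $\tau>1$ it need not be positive, and $m$ controls how soon its negative part grows.

\begin{lemma}
\label{lemma:negative}
For $\xi\geq1$ we have $\Tr(\sigma_\xi)_-\geq(\xi-1)\nu-m(X,L,R)$.
\end{lemma}

\begin{proof}
Take the minimizer $(Q,Z)$ of Lemma~\ref{lemma:m} and put $B=QX-Zw$.
Define $W\colon\ran L\to\mcH\oplus\mcH'$ by $Wu=(u,-Z^*u/\sqrt{1+\xi})$.
On $\ran L$ we have
\[
G:=W^*W=1+\frac{ZZ^*}{1+\xi},
\qquad\qquad
W^*\sigma_\xi W=BB^*-(\xi-1)L .
\]
The matrix $\Pi=WG^{-1}W^*$ is an orthogonal projector, and $2-G\leq G^{-1}\leq1$.
Therefore
\[
\Tr\Pi\sigma_\xi=\Tr G^{-1}\bigl(BB^*-(\xi-1)L\bigr)\leq\Abs{B}^2-(\xi-1)\nu+\frac{\xi-1}{\xi+1}\Abs{v^*Z}^2\leq m(X,L,R)-(\xi-1)\nu .
\]
Now apply~\eqref{eq:negative}.
\end{proof}

Since $L\leq MM^*$ and $R\leq M^*M$, the following quantities are finite:
\begin{align*}
\delta&=\Tr L\log(XX^*+2L)-\Tr L\log MM^*,\\
\delta'&=\Tr R\log(X^*X+2R)-\Tr R\log M^*M .
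\end{align*}
Replacing $M$ by $M^*$ interchanges $\delta$ and $\delta'$.

\begin{prop}
\label{prop:one_mode}
We have
\[
\delta+\delta'\geq\nu\,g\Bigl(1+\frac{m(X,L,R)}{\nu}\Bigr)+\nu\,g\Bigl(1+\frac{m(X^*,R,L)}{\nu}\Bigr).
\]
\end{prop}

\begin{proof}
We first replace $\sigma_\tau$ by a matrix that is affine in $\tau$.
For $z>0$ and $\tau\geq-1$, let
\[
H_\tau=\begin{pmatrix}z+(1-\tau)L&\sqrt z\,X\\ \sqrt z\,X^*&-z-(1+\tau)R\end{pmatrix}=H_0-\tau\Delta,
\qquad\qquad
\Delta=L\oplus R\geq0,
\]
acting on $\mcH\oplus\mcK$.
The lower right block of $H_\tau$ is negative definite, and that of $z+\sigma_\tau$ is positive definite.
The identity $1-aw^*(z+aww^*)^{-1}w=z(z+aR)^{-1}$ with $a=1+\tau$ shows that the two matrices have the same Schur complement
\[
C_\tau=z+(1-\tau)L+zX\bigl(z+(1+\tau)R\bigr)^{-1}X^* .
\]
By~\eqref{eq:inertia} we get
\begin{equation}
\label{eq:same_inertia}
n_-(H_\tau)=\dim\mcK+n_-(z+\sigma_\tau).
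\end{equation}

For $\abs{\tau}\leq1$ we have $C_\tau>0$.
Hence $H_\tau$ is invertible, and $H_\tau^{-1}$ and $(z+\sigma_\tau)^{-1}$ have the same upper left block.
Define the Hermitian matrix $K=K(z)=\Delta^{1/2}H_0^{-1}\Delta^{1/2}$.
Since $\det H_\tau=\det H_0\det(1-\tau K)$, the spectrum of $K$ lies in $(-1,1)$, and the resolvent identity gives $\Delta^{1/2}H_\tau^{-1}\Delta^{1/2}=K(1-\tau K)^{-1}$ for $\abs{\tau}\leq1$.
Let $P$ be the projector of $\mcH\oplus\mcK$ onto $\mcH$.
Then~\eqref{eq:log} yields
\[
\delta=\int_0^\infty\Tr L\bigl((z+\sigma_0)^{-1}-(z+\sigma_{-1})^{-1}\bigr)\dz
=\int_0^\infty\Tr P\Bigl(K-\frac{K}{1+K}\Bigr)\dz
=\int_0^\infty\Tr P\frac{K^2}{1+K}\dz .
\]
The unitary $(x,y)\mapsto(y,-x)$ from $\mcH\oplus\mcK$ to $\mcK\oplus\mcH$ conjugates $-H_0$ into the matrix $H_0$ built from $M^*$.
So passing from $M$ to $M^*$ replaces $(K,P)$ by $(-K,1-P)$, and
\[
\delta'=\int_0^\infty\Tr(1-P)\frac{K^2}{1-K}\dz .
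\]
Both $K^2/(1+K)$ and $K^2/(1-K)$ dominate $K^2/(1+\abs{K})$.
Consequently
\begin{equation}
\label{eq:two_halves}
\delta+\delta'\geq\int_0^\infty\Tr\frac{K^2}{1+\abs{K}}\dz .
\end{equation}

Next we bound the contribution of the positive eigenvalues of $K$ to~\eqref{eq:two_halves}.
Let $r(\xi)=1/(\xi(\xi+1))$.
An eigenvalue $\kappa\in(0,1)$ contributes $r(1/\kappa)$, which is the integral of $-r'(\xi)>0$ over those $\xi\geq1$ with $1-\xi\kappa<0$.
Apply~\eqref{eq:inertia} in both ways to the matrix
\[
\begin{pmatrix}H_0&\sqrt\xi\,\Delta^{1/2}\\ \sqrt\xi\,\Delta^{1/2}&1\end{pmatrix}.
\]
This gives $n_-(H_\xi)=n_-(H_0)+n_-(1-\xi K)$, and so $n_-(1-\xi K)=n_-(z+\sigma_\xi)$ by~\eqref{eq:same_inertia}.
By Tonelli's theorem and~\eqref{eq:negative}, the positive eigenvalues contribute
\[
\int_1^\infty\bigl(-r'(\xi)\bigr)\int_0^\infty n_-(z+\sigma_\xi)\dz\dxi=\int_1^\infty\bigl(-r'(\xi)\bigr)\Tr(\sigma_\xi)_-\dxi .
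\]
Put $u=1+m(X,L,R)/\nu$.
By Lemma~\ref{lemma:negative} and integration by parts, the last integral is at least
\[
\nu\int_u^\infty\bigl(-r'(\xi)\bigr)(\xi-u)\dxi=\nu\int_u^\infty r(\xi)\dxi=\nu\,g(u).
\]
The same argument for $M^*$ bounds the contribution of the negative eigenvalues of $K$ and gives the second term.
\end{proof}

\subsection{Summation over the modes}
\label{sec:sum}

Fix an extension of $\rho$ and a purification of it,
\[
\Psi\in E\otimes\ext{N}V\otimes F .
\]
We use an orthonormal eigenbasis of $\rho_1$ in $V$ and any orthonormal bases in $E$ and $F$.
Write the components of $\Psi$ as $\Psi(\varepsilon;x_1,\dots,x_N;f)$.

Fix $1\leq j\leq N-1$.
Let $T_{xy}$ be the matrix obtained by setting $x_j=x$ and $x_{j+1}=y$, with rows indexed by $(\varepsilon,x_1,\dots,x_{j-1})$ and columns by $(x_{j+2},\dots,x_N,f)$.
Then $T_{xy}=-T_{yx}$.
Let $M=(T_{xy})_{x,y}$ be the block matrix, and put
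\[
\eta=\sum_{x,y}T_{xy}T_{xy}^*,
\qquad\qquad
\eta'=\sum_{x,y}T_{xy}^*T_{xy}.
\]
Since $\Psi$ is pure, we have
\[
S_{j-1}=S(\eta),\qquad\qquad S_j=S(MM^*)=S(M^*M),\qquad\qquad S_{j+1}=S(\eta').
\]
For each mode $e$, the matrix $M$ has the form~\eqref{eq:block} with
\[
X_e=(T_{xy})_{x,y\neq e},\qquad\qquad v_e=(T_{xe})_{x\neq e},\qquad\qquad w_e=(T_{ey})_{y\neq e},
\]
and $\Abs{v_e}^2=\Abs{w_e}^2=\nu_e$.
Let $L_e$, $R_e$, $\delta_e$, and $\delta_e'$ be the corresponding objects from Section~\ref{sec:one_mode}, with $\delta_e=\delta'_e=0$ if $\nu_e=0$.

\begin{lemma}
\label{lemma:sum}
We have $I_j\geq\sum_e(\delta_e+\delta_e')$.
\end{lemma}

\begin{proof}
Put $\beta_e=w_ew_e^*$ and $\beta_e'=v_e^*v_e$.
Summing over the columns or the rows of $M$ gives
\[
\sum_eL_e=MM^*,\qquad\sum_eR_e=M^*M,\qquad\sum_e\beta_e=\eta,\qquad\sum_e\beta_e'=\eta' .
\]
Hence
\begin{equation}
\label{eq:Ij_modes}
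I_j=\sum_e\bigl(\Tr\beta_e\log\eta+\Tr\beta_e'\log\eta'-\Tr L_e\log MM^*-\Tr R_e\log M^*M\bigr).
\end{equation}
Now take the partial trace over the block index $x\neq e$.
By antisymmetry, $L_e$ goes to $\sum_xT_{xe}T_{xe}^*=\beta_e$.
It follows that $X_eX_e^*+2L_e$ goes to $\eta$.
In the same way, $R_e$ goes to $\beta_e'$ and $X_e^*X_e+2R_e$ goes to $\eta'$.
Therefore~\eqref{eq:DPI} gives
\begin{align*}
\Tr\beta_e\log\eta&\geq\Tr L_e\log(X_eX_e^*+2L_e)+S(L_e)-S(\beta_e),\\
\Tr\beta_e'\log\eta'&\geq\Tr R_e\log(X_e^*X_e+2R_e)+S(R_e)-S(\beta_e').
\end{align*}
The matrices $L_e=v_ev_e^*$ and $\beta_e'$ have the same nonzero eigenvalues, and so do $R_e$ and $\beta_e$.
Thus the four entropies cancel when we add the two inequalities, and the claim follows from~\eqref{eq:Ij_modes}.
\end{proof}

\subsection{Particle coordinates of an extension}
\label{sec:exclusion}

It remains to compare the numbers~\eqref{eq:m} for different values of $j$.
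The outcome is an analog of Proposition~\ref{prop:diagram} for arbitrary extensions.

\begin{prop}
\label{prop:coordinates}
For each mode $e$ with $\nu_e>0$ there are real numbers $u_1(e),\dots,u_{N-1}(e)$ in $(0,1/\nu_e)$ such that $u_{j+1}(e)\geq u_j(e)+1$ and
\[
I_j\geq\sum_{e\,:\,\nu_e>0}\nu_e\,\phi_{1/\nu_e}\bigl(u_j(e)\bigr)
\qquad\text{for all } 1\leq j\leq N-1 .
\]
\end{prop}

\begin{proof}
Fix $e$, and write $\nu=\nu_e$ and $V'=e^\perp$.
Let $\Psi_0$ be the part of $\Psi$ in which no index $x_i$ equals $e$.
Let $\Psi_1$ be the tensor with $N-1$ particle indices obtained by setting $x_N=e$.
All the particle indices of $\Psi_0$ and $\Psi_1$ run over $V'$.
As at most one particle occupies $e$, we have $\Abs{\Psi_1}^2=\nu$ and $\Abs{\Psi_0}^2=1-N\nu$.
Let $X^{(j)}$ and $Y^{(j)}$ be the matrices of $\Psi_0$ and $\Psi_1$ whose rows are indexed by $(\varepsilon,x_1,\dots,x_j)$ and whose columns are indexed by the remaining variables.
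Define
\[
\mu_j=m\bigl(X^{(j)},\,Y^{(j)}Y^{(j)*},\,Y^{(j-1)*}Y^{(j-1)}\bigr),
\qquad\qquad
u_j=u_j(e)=\frac{1-\mu_j}{\nu}-(N-j).
\]
Since $0\leq\mu_j\leq1-N\nu$, we have $j\leq u_j\leq1/\nu-(N-j)$.

We first show that $\mu_{j+1}\leq\mu_j$ for $j\leq N-2$, which is the inequality $u_{j+1}\geq u_j+1$.
By Lemma~\ref{lemma:m}, there are $Q$ and $Z$ with $QY^{(j)}=Y^{(j)}$ and
\[
\mu_j=\Abs{QX^{(j)}-ZY^{(j-1)}}^2+\Abs{Z^*Y^{(j)}}^2 .
\]
Put $\widetilde Q=Q\otimes1_{V'}$ and $\widetilde Z=Z\otimes1_{V'}$.
The matrices
\[
\widetilde QY^{(j+1)},\qquad\widetilde QX^{(j+1)}-\widetilde ZY^{(j)},\qquad\widetilde Z^*Y^{(j+1)}
\]
are obtained from $QY^{(j)}$, $QX^{(j)}-ZY^{(j-1)}$, and $Z^*Y^{(j)}$ by turning the first column index into the last row index.
This operation preserves norms and sends $Y^{(j)}$ to $Y^{(j+1)}$.
So $(\widetilde Q,\widetilde Z)$ is admissible in the formula of Lemma~\ref{lemma:m} for $\mu_{j+1}$, and it has the value $\mu_j$.

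Next we return to the matrices of Section~\ref{sec:sum} for a fixed $j$.
Split the rows of $X_e$, and also its columns, into those that contain no particle index equal to $e$ and the rest.
By antisymmetry,
\[
X_e=\begin{pmatrix}X^{(j)}&X'\\X''&0\end{pmatrix},
\qquad
L_e=Y^{(j)}Y^{(j)*}\oplus0,
\qquad
R_e=Y^{(j-1)*}Y^{(j-1)}\oplus0,
\]
where $\Abs{X'}^2=(N-j-1)\nu$ and $\Abs{X''}^2=(j-1)\nu$.
From~\eqref{eq:m} and~\eqref{eq:m_sum} we obtain
\begin{align*}
m(X_e,L_e,R_e)&\leq\mu_j+\Abs{X'}^2=\nu\,(1/\nu-u_j-1),\\
m(X_e^*,R_e,L_e)&\leq\Abs{X^{(j)}}^2-\mu_j+\Abs{X''}^2=\nu\,(u_j-1).
\end{align*}
As $g$ is decreasing, Proposition~\ref{prop:one_mode} gives $\delta_e+\delta_e'\geq\nu\,\phi_{1/\nu}(u_j)$.
Lemma~\ref{lemma:sum} completes the proof.
\end{proof}

\begin{ex}
Let $\Psi$ be the Slater determinant of $d$ particles, of which $n$ belong to $E$ and $d-N-n$ belong to $F$.
Here $\nu_e=1/d$.
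In $\Psi_0$ the mode $e$ is occupied either in $E$ or in $F$, and $\mu_j=(d-N-n)/d$ is the probability of the second event.
Hence $u_j(e)=n+j$ is the row of the $j$-th added box, and Proposition~\ref{prop:coordinates} is an equality by Proposition~\ref{prop:diagram}.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combining~\eqref{eq:chain}, Proposition~\ref{prop:coordinates}, and Lemma~\ref{lemma:variational} with $D=1/\nu_e\geq N$, we find that every extension satisfies
\[
I(A:B|E)\geq\sum_{e\,:\,\nu_e>0}\nu_e\sum_{j=1}^{N-1}\omega_j\,\phi_{1/\nu_e}\bigl(u_j(e)\bigr)\geq2\sum_{e\,:\,\nu_e>0}\nu_e\,\Theta_{k,l}(1/\nu_e).
\]
This is the first inequality in~\eqref{eq:main}.
By Jensen's inequality, the sum in~\eqref{eq:main} is at least $\Theta_{k,l}(\operatorname{rank}\rho_1)$, which is at least $\Theta_{k,l}(d)$.

Let $h=(d-N)/2$.
If $h$ is an integer, then~\eqref{eq:upper} with $n=h$ and~\eqref{eq:Theta_sum} give $\Esq(\alpha_d^{k,l})\leq\Theta_{k,l}(d)$, so equality holds.
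Otherwise we take $n=h-\frac12$, and the symmetry of $\omega_j$ turns~\eqref{eq:upper} into
\[
\Esq(\alpha_d^{k,l})\leq\sum_{j=1}^{N-1}\omega_j\,\frac{g(h+j-\frac12)+g(h+j+\frac12)}{2}=\frac{\Theta_{k,l}(d-1)+\Theta_{k,l}(d+1)}{2}.
\]
Finally, for $u=h+j$ put $y=1/(u+\frac12)\leq2/(d-N+3)$.
Then
\[
\frac{g(u-\frac12)+g(u+\frac12)}{2}=\frac12\log\frac{1+y}{1-y}\leq\frac{y}{1-y^2},
\qquad\qquad
g(u)=\log\frac{1+y/2}{1-y/2}\geq y,
\]
which proves the last inequality in~\eqref{eq:odd}.
\end{proof}

\section{Open problems}
\label{sec:problems}

The gap in~\eqref{eq:odd} has a single source.
The coordinates of an extension built from a Young diagram are integers, while those in Proposition~\ref{prop:coordinates} are real.
When $d-N$ is odd, the minimizer in Lemma~\ref{lemma:variational} sits at half-integers.
The first case is $d=3$ and $k=l=1$, where we have $\log\frac53\leq\Esq(\alpha_3)\leq\frac12\log3$.

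\begin{problem}
Decide whether $\Esq(\alpha_d^{k,l})=\frac12\bigl(\Theta_{k,l}(d-1)+\Theta_{k,l}(d+1)\bigr)$ when $d-k-l$ is odd.
\end{problem}

We have treated only the one-column diagrams in~\eqref{eq:howe}.
For the other diagrams, the lower right block in~\eqref{eq:block} does not vanish, and the linearization used in Proposition~\ref{prop:one_mode} is no longer available.

\begin{problem}
Compute the squashed entanglement of the maximally mixed state on $V_{\GL_d}(\lambda)\subseteq\ext{k}V\otimes\ext{l}V$ when $\lambda$ has two columns.
\end{problem}

The symplectic and orthogonal skew Howe pairs also have product formulas in particle coordinates~\cite{NPS21}, so they are natural candidates for the same approach.

\begin{problem}
Find the analog of Theorem~\ref{thm:main} for the maximally mixed state on the traceless part of $\ext{N}\CC^{2d}$, the fundamental representation of $Sp_{2d}$.
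\end{problem}

\begin{thebibliography}{CSW12}

\bibitem[BCY11]{BCY11}
F.~G.~S.~L. Brand\~ao, M.~Christandl, and J.~Yard.
Faithful squashed entanglement.
\emph{Comm. Math. Phys.}, 306:805--830, 2011.

\bibitem[CLR16]{CLR16}
E.~A. Carlen, E.~H. Lieb, and R.~Reuvers.
Entropy and entanglement bounds for reduced density matrices of fermionic states.
\emph{Comm. Math. Phys.}, 344:655--671, 2016. arXiv:1403.3816.

\bibitem[CSW12]{CSW12}
M.~Christandl, N.~Schuch, and A.~Winter.
Entanglement of the antisymmetric state.
\emph{Comm. Math. Phys.}, 311:397--422, 2012.

\bibitem[CW04]{CW04}
M.~Christandl and A.~Winter.
``Squashed entanglement'': an additive entanglement measure.
\emph{J. Math. Phys.}, 45:829--840, 2004.

\bibitem[CW05]{CW05}
M.~Christandl and A.~Winter.
Uncertainty, monogamy, and locking of quantum correlations.
\emph{IEEE Trans. Inform. Theory}, 51:3159--3165, 2005.

\bibitem[CY24]{CY24}
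T.-W. Chao and H.-H.~H. Yu.
Kruskal--Katona-type problems via the entropy method.
\emph{J. Combin. Theory Ser. B}, 169, 2024.

\bibitem[Fre23]{Frenkel23}
P.~E. Frenkel.
Integral formula for quantum relative entropy implies data processing inequality.
\emph{Quantum}, 7:1102, 2023.

\bibitem[How95]{Howe95}
R.~Howe.
Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond.
In \emph{The Schur lectures (1992)}, Israel Math. Conf. Proc. 8, pages 1--182, 1995.

\bibitem[KW04]{KW04}
M.~Koashi and A.~Winter.
Monogamy of quantum entanglement and other correlations.
\emph{Phys. Rev. A}, 69:022309, 2004.

\bibitem[Lin75]{Lindblad75}
G.~Lindblad.
Completely positive maps and entropy inequalities.
\emph{Comm. Math. Phys.}, 40:147--151, 1975.

\bibitem[LR73]{LR73}
E.~H. Lieb and M.~B. Ruskai.
Proof of the strong subadditivity of quantum-mechanical entropy.
\emph{J. Math. Phys.}, 14:1938--1941, 1973.

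\bibitem[LW14]{LW14}
K.~Li and A.~Winter.
Relative entropy and squashed entanglement.
\emph{Comm. Math. Phys.}, 326:63--80, 2014.

\bibitem[NPS21]{NPS21}
A.~Nazarov, O.~Postnova, and T.~Scrimshaw.
Skew Howe duality and limit shapes of Young diagrams.
arXiv:2111.12426, 2021.

\bibitem[Pet86]{Petz86}
D.~Petz.
Quasi-entropies for finite quantum systems.
\emph{Rep. Math. Phys.}, 23:57--65, 1986.

\bibitem[Tuc02]{Tucci02}
R.~R. Tucci.
Entanglement of distillation and conditional mutual information.
arXiv:quant-ph/0202144, 2002.

\end{thebibliography}
\end{document}
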